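\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}

\title{A short proof of single bubbling for the equivariant\\
harmonic map heat flow from $B^2$ to $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-time singularity of the $k$-equivariant harmonic map heat flow from
$B^2$ to $S^2$ carries only one bubble. This is due to van der Hout for $k=1$,
and to Samuelian for all $k\geq1$ with general smooth time-dependent boundary
data. We give a short proof of the general statement, using only the weak maximum
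principle and standard linear estimates. One explicit barrier and one function of
three points replace the intersection counting of the earlier arguments. A second
explicit barrier shows in a few lines that there is no finite-time blow-up for
$k\geq2$, a result recently obtained by modulation analysis.

\medskip\noindent
Key words: harmonic map heat flow, bubble tree, blow-up, maximum principle, barrier
\end{abstract}

\section{Introduction}

Let $B^2$ be the unit disk. This paper concerns the finite-time singularities of
the harmonic map heat flow
\begin{equation}\label{eq:flow}
\begin{aligned}
v_t&=\Delta v+|\nabla v|^2v &&\text{in } B^2\times(0,T),\\
v&=v_0 &&\text{on } (\partial B^2\times[0,T))\cup(B^2\times\{0\}),
\end{aligned}
\end{equation}
for maps with values in $S^2\subset\mathbb C\times\R$. Throughout, $k\geq1$ is an
integer and $v_0\in C^\infty(\overline{B^2}\times[0,+\infty);S^2)$ is
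$k$-equivariant, that is, of the form
\begin{equation}\label{eq:equiv}
v_0(re^{i\theta},t)=\bigl(e^{ik\theta}\sin h_0(r,t),\,\cos h_0(r,t)\bigr).
\end{equation}
Solutions are classical: they belong to $C^0([0,T);C^1(\overline{B^2}))$ and are
smooth on $\overline{B^2}\times(0,T)$. Blow-up at $T<+\infty$ means that
$\nabla v$ is unbounded as $t\to T$. The solution inherits the form
\eqref{eq:equiv}, and its \emph{inclination coordinate} $h(r,t)$ satisfies
\begin{equation}\label{eq:h}
\cN[h]:=h_t-h_{rr}-\frac{h_r}{r}+k^2\,\frac{\sin(2h)}{2r^2}=0 .
\end{equation}

By the work of Struwe \cite{Str85}, Chang \cite{Cha89} and Qing \cite{Qin95}, a
singular solution splits along suitable times into a limiting map and finitely
many rescaled harmonic spheres, called \emph{bubbles}. For equivariant flows on
the plane, Jendrej and Lawrie \cite{JL23} obtained this decomposition continuously
in time. Chang, Ding and Ye \cite{CDY92} showed that finite-time blow-up does
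occur when $k=1$.

The number of bubbles has been determined by two methods. The first is due to van
der Hout \cite{vdH03}, who proved that there is only one bubble when $k=1$; see
also Bertsch, van der Hout and Hulshof \cite{BHH11}. Samuelian \cite{Sam25}
supplied a topological step omitted there and extended the result to every
$k\geq1$. His proof follows chains of intersections between $h$ and stationary
solutions backwards in time. It uses the planar topology of level sets, the
analyticity of $h$ in $r$, Struwe's energy concentration argument and an analysis
of the limit $h(\cdot,T)$.

The second method is modulation analysis, which starts from a bubble
decomposition. With it, T.~Kim \cite{Kim26} excluded bubble trees on the plane for
$k=1$, in finite as well as in infinite time. The same method excludes finite-time
blow-up altogether when $k\geq2$. This is due to K.~Kim and Merle \cite{KM25} on
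the plane for $k\geq3$, to Samuelian \cite{Sam26a} on the disk for $k\geq2$, and
to Jeong and T.~Kim \cite{JK26} on the plane for $k=2$.

Our purpose is to prove the single bubble theorem without either apparatus. We
count no intersections and use no energy estimate, no analyticity and no
modulation theory. The theorem below contains \cite[Theorem 4.1]{Sam26b}, the main
rigidity theorem of Samuelian's thesis. The other part of that thesis, an
independent construction for the wave equation, is not considered here.

\begin{theorem}[Nonexistence of multi-bubbles]\label{thm:main}
Let $k\geq1$ and let $v$ be a solution of \eqref{eq:flow} which blows up at
$T<+\infty$. Let $T_n\to T^-$ and $p\geq1$. For $1\leq i\leq p$, let
$\omega_i:\R^2\cup\{\infty\}\simeq S^2\to S^2$ be a smooth non-constant harmonic
map and let $R_n^{(i)}\to0^+$. Then $p=1$ in each of the following situations.
\begin{enumerate}
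\item[(a)] For every $i$, $v(R_n^{(i)}x,T_n)\to\omega_i(x)$ for almost every
$x\in\R^2$, and
\begin{equation}\label{eq:sep}
\frac{R_n^{(i)}}{R_n^{(j)}}+\frac{R_n^{(j)}}{R_n^{(i)}}\to+\infty,\qquad i\neq j.
\end{equation}
\item[(b)] The $\omega_i$ form a bubble decomposition in the sense of Qing. That
is, there are points $x_n^{(i)}\to x_*\in B^2$ with
\begin{equation}\label{eq:orth}
\frac{R_n^{(i)}}{R_n^{(j)}}+\frac{R_n^{(j)}}{R_n^{(i)}}
+\frac{|x_n^{(i)}-x_n^{(j)}|^2}{R_n^{(i)}R_n^{(j)}}\to+\infty,\qquad i\neq j,
\end{equation}
and a map $v_*$ such that, strongly in $H^1$ of a disk centred at $x_*$,
\begin{equation}\label{eq:decomp}
v(x,T_n)-\sum_{i=1}^p\Bigl[\omega_i\Bigl(\frac{x-x_n^{(i)}}{R_n^{(i)}}\Bigr)
-\omega_i(\infty)\Bigr]\to v_*(x).
\end{equation}
\end{enumerate}
\end{theorem}

We deduce it in Section \ref{sec:bubbles} from a pointwise statement in which
bubbles do not appear. As one moves away from the origin, the solution cannot
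re-enter the hemisphere in which it started, up to a radius that does not depend
on time.

\begin{theorem}[No return across the equator]\label{thm:noreturn}
Let $k\geq1$, let $v$ solve \eqref{eq:flow} with $T<+\infty$, and let $P$ be the
pole $v(0,t)$. There are $\delta>0$ and $t_1<T$ such that, for $t\in[t_1,T)$ and
$|x|<|y|\leq\delta$,
\[
v(x,t)\cdot P<0\quad\Longrightarrow\quad v(y,t)\cdot P\leq0 .
\]
\end{theorem}

Our tools also give a short proof of the main result of \cite{Sam26a}. It is
found in Section \ref{sec:global} and is not used for the two theorems above.

\begin{theorem}[No finite-time blow-up for $k\geq2$]\label{thm:global}
If $k\geq2$, then no solution of \eqref{eq:flow} blows up in finite time.
\end{theorem}

Several ingredients are borrowed, although we prove them again. The Comparison
Principle for \eqref{eq:h} is in \cite{BDH02}, and harmonic maps serve as barriers
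in \cite{CD91}. The comparison of $h$ with its own time translates (Lemma
\ref{lem:height}) is taken from \cite{BHH11,Sam25}, and the rescaling argument of
Lemma \ref{lem:deriv} is standard and also appears in \cite{Sam25}. The new steps
are Lemmas \ref{lem:low} and \ref{lem:three}. The second of these does the job of
the lap-number principle \cite{Mat82}. Its form is suggested by the non-colliding
particles of Karlin and McGregor \cite{KM59} and by the multi-point maximum
principles surveyed in \cite{And15}. The barrier of Section \ref{sec:global}
adapts the sum of two arctangents used as a subsolution in \cite{CDY92}. Barriers
were applied to the case $k=2$, under restrictions on the data, by Grotowski and
Shatah \cite{GS07}.

Apart from textbook facts, we use two results without proof. One is the pair of
linear estimates \eqref{eq:Lp}--\eqref{eq:Sch}. The other is that a harmonic map
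$S^2\to S^2$ is holomorphic or antiholomorphic \cite{EW76}, hence surjective
unless it is constant.

\section{Outline of the proof}

Normalize $h(0,t)=0$. Comparing $h$ with its time translates gives
$|h|\leq\pi+Ar^k$. A second bubble can therefore only arise if $h$, or $-h$, rises
above $\pi/2$ at a very small radius and then falls below $\pi/2$ again. We
exclude this in two steps.

In Section \ref{sec:apriori}, we show that if $h(s,t)\leq3\pi/4$ at a small radius
$s$, then $h(\cdot,t)<\pi$ on $[0,s]$. The reason is that the low value has been
present for a time of order $s^2$. This is long enough to remove an excess over
$\pi$ of size $As^k$.

At one fixed time $t_1$, we can then place a harmonic map $Q_\lambda$ of scale
$\lambda$ above $h$, up to the last small radius at which $h$ is low. In Section
\ref{sec:cross}, a maximum principle for three points shows that $h\leq Q_\lambda$
at all later times to the left of any fall through $\pi/2$. Since
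$Q_\lambda\leq\pi/2$ on $[0,\lambda]$, no such fall happens in $[0,\lambda]$.

\section{Preliminaries and Comparison Principle}\label{sec:prelim}

In this section we fix the normalization of $h$ and isolate the one computation
behind all our uses of the maximum principle. From now on $T<+\infty$.

A map has the form \eqref{eq:equiv} exactly when it intertwines the rotations by
$\varphi$ of the disk with the rotations by $k\varphi$ of the sphere, and commutes
with complex conjugation. By uniqueness of classical solutions, $v$ inherits these
symmetries. In particular $v(0,t)$ is a fixed pole $P$. Replacing $v$ by $-v$ if
necessary, we assume that $P$ is the north pole. We take for $h$ the continuous
lifting with $h(0,t)=0$, so that $v\cdot P=\cos h$. After moving the origin of
time slightly forward, $v$ is smooth on $\overline{B^2}\times[0,T)$. Then
\begin{gather}
|h(r,t)|\leq C(T')\,r^k\quad\text{on }[0,1]\times[0,T'],\text{ for each }T'<T,
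\label{eq:origin}\\
\sup_{0\leq t<T}|h_t(1,t)|<+\infty. \label{eq:bdry}
\end{gather}
Indeed, $\sin h(r,t)$ is the $k$-th Fourier coefficient in $\theta$ of the complex
component of $v(re^{i\theta},t)$. The Taylor polynomial of degree $k-1$ at the
origin does not contribute to it, which gives \eqref{eq:origin}. The bound
\eqref{eq:bdry} holds because $|h_t|=|\partial_tv_0|$ at $r=1$. Note that $-h$
also satisfies \eqref{eq:h}, \eqref{eq:origin} and \eqref{eq:bdry}.

The constant $\pi/2$ and the increasing functions
\[
Q_\lambda(r)=2\arctan\bigl((r/\lambda)^k\bigr),\qquad\lambda>0,
\]
solve \eqref{eq:h}. For a continuous function $g$ on $[0,s]$,
\begin{equation}\label{eq:dom}
g<\pi\ \text{ and }\ g\leq Cr^k\quad\Longrightarrow\quad
g\leq Q_\lambda\ \text{ for all small }\lambda,
\end{equation}
because $r^{-k}\tan(g^+/2)$ is then bounded. Here $g^+=\max(g,0)$.

\begin{lemma}[Growth at a positive maximum]\label{lem:max}
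Let $\cN[u]\leq0\leq\cN[U]$ and $w=u-U$. If $w(\cdot,t)$ has a positive interior
local maximum at $r>0$, then $w_t\leq k^2r^{-2}w$ at $(r,t)$. If in addition
$u\leq\pi/4$ and $U\geq-\pi/4$ at $(r,t)$, then $w_t\leq0$ there.
\end{lemma}

\begin{proof}
At this point $w_r=0$ and $w_{rr}\leq0$, so
$w_t\leq-k^2(\sin2u-\sin2U)/(2r^2)$. The function $z\mapsto\sin2z$ is
$2$-Lipschitz, and it is increasing on $[-\pi/4,\pi/4]$.
\end{proof}

\begin{lemma}[Comparison Principle]\label{lem:comp}
Let $u,U$ be continuous on $[0,\rho]\times[t_1,t_2]$ and smooth on
$(0,\rho)\times(t_1,t_2]$, with $\cN[u]\leq0\leq\cN[U]$ and $u(0,t)=0$. If
$u\leq U$ for $r=0$, for $r=\rho$ and for $t=t_1$, then $u\leq U$ everywhere.
\end{lemma}

\begin{proof}
Choose $\eta>0$ such that $u\leq\pi/4$ and $U\geq-\pi/4$ for $r\leq\eta$. Let
$K>k^2\eta^{-2}$ and $w=u-U$. At a positive maximum of $e^{-Kt}w$ we would have
$w_t\geq Kw$, whereas Lemma \ref{lem:max} gives $w_t\leq k^2\eta^{-2}w$.
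\end{proof}

\section{A priori bounds up to the blow-up time}\label{sec:apriori}

We first bound $h$ and its derivatives uniformly in time. We then use an explicit
barrier to improve the bound on $h$ to the left of a low value.

\begin{lemma}[Height bound]\label{lem:height}
There is $A>0$ such that $|h(r,t)|\leq\pi+Ar^k$ on $[0,1]\times[0,T)$.
\end{lemma}

\begin{proof}
By continuity and \eqref{eq:bdry}, there is $s_0\in(0,T)$ such that, for
$0<s<s_0$, the inequality $|h(r,t+s)-h(r,t)|\leq\pi$ holds when $t=0$ and when
$r=1$. Apply Lemma \ref{lem:comp} to the solutions $u=\pm h(r,t+s)$ and
$U=\pi\pm h(r,t)$. It extends the inequality to $[0,1]\times[0,T-s_0]$. Taking
$t=T-s_0$ and letting $s$ vary, we get $|h(r,t')|\leq\pi+|h(r,T-s_0)|$ for
$T-s_0<t'<T$. It remains to use \eqref{eq:origin} with $T'=T-s_0$.
\end{proof}

We recall the $L^p$ and Schauder estimates in the form that we need
\cite[Chapters IV and VII]{Lie96}. Let $Z_\ell=[-\ell,\ell]\times[-\ell^2,0]$ and
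let $u$ be a smooth solution of $u_\sigma-u_{yy}-\beta(y)u_y=f$ on $Z_1$. With $C$
depending only on $\|\beta\|_{C^1}$,
\begin{align}
\|u\|_{C^{1/2,1/4}(Z_{1/2})}+\|u_y\|_{L^\infty(Z_{1/2})}
&\leq C\bigl(\|u\|_{L^\infty(Z_1)}+\|f\|_{L^\infty(Z_1)}\bigr),\label{eq:Lp}\\
|u_\sigma(0,0)|
&\leq C\bigl(\|u\|_{L^\infty(Z_{1/2})}+\|f\|_{C^{1/2,1/4}(Z_{1/2})}\bigr).
\label{eq:Sch}
\end{align}
Estimate \eqref{eq:Lp} also holds on the halves $Z_\ell\cap\{y\leq0\}$ if $u$
vanishes at $y=0$.

\begin{lemma}[Derivative bounds]\label{lem:deriv}
For $0<r\leq1/2$ and $T/2\leq t<T$,
\begin{equation}\label{eq:deriv}
r|h_r(r,t)|+r^2|h_t(r,t)|\leq C\sup_{[0,2r]\times[0,T)}|h|\leq B,
\end{equation}
where $B,C>0$ do not depend on $r,t$. Moreover, $h_r$ is bounded on
$[1/2,1]\times[T/2,T)$.
\end{lemma}

\begin{proof}
Let $\kappa=\min(1/2,\sqrt T)$. The function
$u(y,\sigma)=h(r+\kappa ry,\,t+\kappa^2r^2\sigma)$ solves the linear equation
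above on $Z_1$, with $\beta=\kappa/(1+\kappa y)$ and
$f=-\frac12k^2\beta^2\sin2u$. We have $\|f\|\leq C\|u\|$ both in $L^\infty$ and in
$C^{1/2,1/4}$. Hence \eqref{eq:Lp} and \eqref{eq:Sch} give the first inequality,
and Lemma \ref{lem:height} gives the second. On $1/4\leq r\leq1$, the bounded
function $h(r,t)-h(1,t)$ solves the radial heat equation with a bounded forcing
term, by \eqref{eq:bdry}, and vanishes at $r=1$. The last claim follows from
\eqref{eq:Lp} on cylinders and half cylinders of fixed size.
\end{proof}

\begin{lemma}[A low value removes the excess over $\pi$]\label{lem:low}
There is $\rho\in(0,1/2]$ such that, for $0<s\leq\rho$ and $3T/4\leq t<T$,
\[
h(s,t)\leq\frac{3\pi}4\quad\Longrightarrow\quad h(\cdot,t)<\pi\ \text{ on }[0,s].
\]
\end{lemma}

\begin{proof}
Set $\tau=\pi/(8B)$. Choose successively $\mu>0$, $\varepsilon>0$ and
$\rho\in(0,1/2]$ with
\[
\mu^2\tau-\mu\geq1,\qquad
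\varepsilon e^{\mu^2\tau}\leq\frac\pi8,\quad 6k^2\varepsilon^2\leq\mu e^{-\mu},
\qquad A\rho^k\leq\varepsilon,\quad\tau\rho^2\leq\frac T4 .
\]
On $[0,1]\times[0,\tau]$ we compare the rescaled solution
$u(r,\sigma)=h(sr,\,t+s^2(\sigma-\tau))$ with
\[
U=\pi+W,\qquad W=\varepsilon r^k(2-E),\qquad E=e^{\mu(r-1)+\mu^2\sigma}.
\]
We have $E_\sigma=E_{rr}$, and
$(\partial_{rr}+r^{-1}\partial_r-k^2r^{-2})(r^k\phi)
=r^k(\phi_{rr}+(2k+1)r^{-1}\phi_r)$ for any $\phi$. Therefore
\[
\cN[U]=(2k+1)\varepsilon\mu r^{k-1}E+k^2\,\frac{\sin2W-2W}{2r^2}
\geq\varepsilon\mu e^{-\mu}r^{k-1}-6k^2\varepsilon^3r^{3k-2}\geq0,
\]
where we used $\sin z-z\geq-(z^+)^3/6$ and $W\leq2\varepsilon r^k$.

At $r=0$ we have $u=0<U$. At $\sigma=0$ we have $E\leq1$, so Lemma
\ref{lem:height} gives $u\leq\pi+\varepsilon r^k\leq U$. At $r=1$, the hypothesis
and \eqref{eq:deriv} give $u\leq3\pi/4+B\tau=7\pi/8\leq U$. Thus $u\leq U$ by
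Lemma \ref{lem:comp}. At $\sigma=\tau$ we have $E\geq e>2$, so
$h(sr,t)\leq U(r,\tau)<\pi$ for $0<r\leq1$.
\end{proof}

\section{On the crossings of the level
\texorpdfstring{$\pi/2$}{pi/2}}\label{sec:cross}

In this section we prove Theorem \ref{thm:noreturn}. A solution which blows up
need not stay below $Q_\lambda$ on a fixed interval. The next lemma shows that the
bound nevertheless survives to the left of a fall through $\pi/2$.

\begin{lemma}[Three-point maximum principle]\label{lem:three}
Let $0<\rho<1$, $0\leq t_1<T$ and $\lambda>0$. Assume that
\begin{enumerate}
\item[(i)] $h(\rho,t)\geq\pi/2$ for all $t\in[t_1,T)$;
\item[(ii)] $h(\cdot,t_1)\leq Q_\lambda$ on $[0,c]$ whenever $c\leq\rho$ and
$h(c,t_1)<\pi/2$.
\end{enumerate}
Then, for $t\in[t_1,T)$ and $0\leq b<c\leq\rho$,
\begin{equation}\label{eq:fall}
h(b,t)>\frac\pi2>h(c,t)\quad\Longrightarrow\quad b>\lambda .
\end{equation}
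\end{lemma}

\begin{proof}
Fix $t_2\in(t_1,T)$. Choose $\eta>0$ such that $|h|\leq\pi/4$ on
$[0,\eta]\times[t_1,t_2]$, and let $K>3k^2\eta^{-2}$. Each of
\[
w_1=h-Q_\lambda,\qquad w_2=h-\frac\pi2,\qquad w_3=\frac\pi2-h
\]
is a difference of two solutions of \eqref{eq:h}. On the compact set defined by
$c\in[0,\rho]$, $a,b\in[0,c]$ and $t\in[t_1,t_2]$, consider
\[
F(a,b,c,t)=e^{-Kt}\,w_1^+(a,t)\,w_2^+(b,t)\,w_3^+(c,t).
\]
No order is imposed between $a$ and $b$. We claim that $F\equiv0$.

Suppose that $F$ has a positive maximum at $(a,b,c,t)$. Then $c<\rho$ by (i), and
$t>t_1$ by (ii). Since $w_1(0,t)=0$, we have $a>0$. Since
$h(b,t)>\pi/2>h(c,t)$, we have $\eta<b<c$. These inequalities and the monotonicity
of $Q_\lambda$ also give $w_1(b,t)>w_1(c,t)$. Hence $a\neq c$, for otherwise
moving $a$ to $b$ would increase $F$.

Each of $a,b,c$ can therefore be varied freely, so $w_1,w_2,w_3$ have positive
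local maxima in $r$ at $a,b,c$ respectively. Lemma \ref{lem:max} gives
$\partial_tw_j\leq k^2\eta^{-2}w_j$ at these points; if $a\leq\eta$, we use its
second statement for $w_1$. Thus
\[
\partial_t\log F\leq-K+3k^2\eta^{-2}<0,
\]
which is impossible at a maximum with $t>t_1$. This proves the claim.

If now $b<c$ and $h(b,t)>\pi/2>h(c,t)$, then $F(b,b,c,t)=0$ forces
$Q_\lambda(b)\geq h(b,t)>\pi/2$, that is, $b>\lambda$. As $t_2$ is arbitrary, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noreturn}]
Take $\rho$ from Lemma \ref{lem:low}. By \eqref{eq:deriv}, there is
$t_1\in[3T/4,T)$ such that $h(\rho,\cdot)$ oscillates by at most $\pi/4$ on
$[t_1,T)$. Let
\[
s=\max\{r\in[0,\rho]:h(r,t_1)\leq3\pi/4\}>0 .
\]
By Lemma \ref{lem:low}, $h(\cdot,t_1)<\pi$ on $[0,s]$. By \eqref{eq:origin} and
\eqref{eq:dom}, there is $\lambda\in(0,\rho)$ with $h(\cdot,t_1)\leq Q_\lambda$ on
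$[0,s]$ and $Q_\lambda(\rho)\geq3\pi/4$.

If $h(\rho,\cdot)\geq\pi/2$ on $[t_1,T)$, then Lemma \ref{lem:three} gives
\eqref{eq:fall}. Otherwise $h(\rho,\cdot)\leq3\pi/4$ on $[t_1,T)$. In that case
$s=\rho$, and Lemma \ref{lem:comp} gives $h\leq Q_\lambda$ on
$[0,\rho]\times[t_1,T)$. So \eqref{eq:fall} holds in both cases.

The same argument applies to $-h$, with the same $\rho$ and $t_1$. Hence there is
$\delta>0$ such that, for $t\in[t_1,T)$ and $b<c\leq\delta$, the inequality
$|h(b,t)|>\pi/2$ implies $|h(c,t)|\geq\pi/2$. By Lemma \ref{lem:height}, we may
also assume $|h|<3\pi/2$ for $r\leq\delta$. Then $\cos h(b,t)<0$ implies
$\cos h(c,t)\leq0$.
\end{proof}

\section{Nonexistence of multi-bubbles}\label{sec:bubbles}

Every bubble visits both hemispheres, so two bubbles would force a return across
the equator. This gives part (a) of Theorem \ref{thm:main}. Part (b) reduces to it
once the bubbles are centred at the origin.

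\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Suppose that $p\geq2$. After passing to a subsequence and relabelling,
$R_n^{(1)}/R_n^{(2)}\to0$. Since each $\omega_i$ is surjective, the open sets
$\{\omega_1\cdot P<0\}$ and $\{\omega_2\cdot P>0\}$ are non-empty. Choose $x$ in
the first and $y\neq0$ in the second, both points of convergence in $\R^2$. For
large $n$,
\[
|R_n^{(1)}x|<|R_n^{(2)}y|\leq\delta,\qquad
v(R_n^{(1)}x,T_n)\cdot P<0<v(R_n^{(2)}y,T_n)\cdot P .
\]
This contradicts Theorem \ref{thm:noreturn}.

(b) Fix $i$, and let $V_n(x)=v(x_n^{(i)}+R_n^{(i)}x,T_n)$ and
$z_n=x_n^{(i)}/R_n^{(i)}$. Rescale \eqref{eq:decomp} in the same way and take
gradients. The contributions of $v_*$ and of the error tend to zero in
$L^2_{\rm loc}(\R^2)$. A bubble with $j\neq i$ contributes
$\mu_n(\nabla\omega_j)(y_n+\mu_nx)$, where $(\mu_n,y_n)$ leaves every compact
subset of $(0,+\infty)\times\R^2$ by \eqref{eq:orth}. This tends weakly to zero in
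$L^2$, as one sees by approximating $\nabla\omega_j$ with bounded, compactly
supported functions. Thus $\nabla V_n\rightharpoonup\nabla\omega_i$ in
$L^2_{\rm loc}(\R^2)$.

Since $|\nabla v|^2=h_r^2+k^2r^{-2}\sin^2h$, Lemma \ref{lem:deriv} gives
$|\nabla V_n(x)|\leq C/|z_n+x|$. As $\omega_i$ is non-constant, $(z_n)$ must be
bounded. Along a subsequence, $z_n\to z$ and, by Rellich's theorem,
$V_n\to\omega_i+q$ in $L^2_{\rm loc}$ for some $q\in\R^3$. We have
$|\omega_i+q|=1$ and $\omega_i$ is onto $S^2$, so $q=0$. Along a further
subsequence,
\[
v(R_n^{(i)}x,T_n)=V_n(x-z_n)\to\omega_i(x-z)\quad\text{for almost every }x .
\]
We do this for each $i$ in turn. Because $|x_n^{(i)}|\leq CR_n^{(i)}$, the third
term in \eqref{eq:orth} is at most a constant times the sum of the first two.
Hence \eqref{eq:sep} holds, and part (a) gives $p=1$.
\end{proof}

\begin{remark}[Form of the bubble]
In part (a), the limit $\omega_1$ is $k$-equivariant, so its inclination
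coordinate is $m\pi\pm Q_\lambda$ for some $m\in\mathbb Z$ and $\lambda>0$. If $m$
were odd, $\omega_1\cdot P$ would be negative near $0$ and positive near $\infty$,
against Theorem \ref{thm:noreturn}. So $m$ is even, as was also shown in
\cite{Sam25,Sam26b}.
\end{remark}

\section{Nonexistence of finite-time blow-up for
\texorpdfstring{$k\geq2$}{k>=2}}\label{sec:global}

We return to the proof of Lemma \ref{lem:height}. When $k\geq2$, the constant
$\pi$ used there can be replaced by a bubble which shrinks exponentially in time.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $v$ be a solution on $[0,T)$ with $T<+\infty$. Fix $s\in(0,T)$ so small that
$|h(r,t+s)-h(r,t)|\leq\pi/2$ when $t=0$ and when $r=1$. By \eqref{eq:origin},
there is $M>0$ with $|h|\leq Mr^k\leq Mr^2$ on $[0,1]\times[0,T-s]$. On this
rectangle, set
\[
U=h+Q,\qquad Q=Q_{\lambda(t)}(r),\qquad\lambda(t)=\lambda_0e^{-2kMt}.
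\]
We have $Q_t=2k^2M\sin Q$ and
$\sin(2h+2Q)-\sin2h-\sin2Q=-4\sin h\,\sin Q\,\sin(h+Q)$. Therefore
\[
\cN[U]=2k^2\sin Q\,\Bigl(M-\frac{\sin h\,\sin(h+Q)}{r^2}\Bigr)\geq0 .
\]
By \eqref{eq:origin} and \eqref{eq:dom}, we can choose $\lambda_0\leq1$ with
$h(r,s)-h(r,0)\leq Q_{\lambda_0}(r)$ on $[0,1]$. Also $Q\geq\pi/2$ at $r=1$. Lemma
\ref{lem:comp} now gives, for $0\leq t<T-s$,
\[
h(r,t+s)\leq U(r,t)\leq\bigl(M+2\lambda(T)^{-k}\bigr)r^k .
\]
The same argument applies to $-h$. Together with \eqref{eq:origin}, this yields
$|h|\leq Cr^k$ on $[0,1]\times[0,T)$. By Lemma \ref{lem:deriv}, $h_r$ is bounded
as $t\to T$. So is $|\nabla v|^2=h_r^2+k^2r^{-2}\sin^2h$, and $v$ does not blow up
at $T$.
\end{proof}

\begin{thebibliography}{Sam26b}
\small

\bibitem[And15]{And15}
B.~Andrews. Moduli of continuity, isoperimetric profiles, and multi-point
estimates in geometric heat equations. \emph{Surv. Differ. Geom.}, 19:1--47, 2015.

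\bibitem[BDH02]{BDH02}
M.~Bertsch, R.~Dal Passo, and R.~van der Hout. Nonuniqueness for the heat flow of
harmonic maps on the disk. \emph{Arch. Ration. Mech. Anal.}, 161:93--112, 2002.

\bibitem[BHH11]{BHH11}
M.~Bertsch, R.~van der Hout, and J.~Hulshof. Energy concentration for
2-dimensional radially symmetric equivariant harmonic map heat flows.
\emph{Commun. Contemp. Math.}, 13:675--695, 2011.

\bibitem[CD91]{CD91}
K.-C.~Chang and W.-Y.~Ding. A result on the global existence for heat flows of
harmonic maps from $D^2$ into $S^2$. In \emph{Nematics (Orsay, 1990)}. Kluwer, 1991.

\bibitem[CDY92]{CDY92}
K.-C.~Chang, W.-Y.~Ding, and R.~Ye. Finite-time blow-up of the heat flow of
harmonic maps from surfaces. \emph{J. Differential Geom.}, 36:507--515, 1992.

\bibitem[Cha89]{Cha89}
K.-C.~Chang. Heat flow and boundary value problem for harmonic maps.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 6:363--395, 1989.

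\bibitem[EW76]{EW76}
J.~Eells and J.~C.~Wood. Restrictions on harmonic maps of surfaces.
\emph{Topology}, 15:263--266, 1976.

\bibitem[JK26]{JK26}
U.~Jeong and T.~Kim. Classification for the $2$-equivariant harmonic map heat flow
and the radial energy-critical nonlinear heat equation in dimension $6$.
arXiv:2609.27683, 2026.

\bibitem[JL23]{JL23}
J.~Jendrej and A.~Lawrie. Bubble decomposition for the harmonic map heat flow in
the equivariant case. \emph{Calc. Var. Partial Differential Equations}, 62:264, 2023.

\bibitem[Kim26]{Kim26}
T.~Kim. No bubble trees for the $1$-equivariant harmonic map heat flow and the
radial energy-critical nonlinear heat equation in low dimensions.
arXiv:2608.22447, 2026.

\bibitem[KM59]{KM59}
S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.},
9:1141--1164, 1959.

\bibitem[KM25]{KM25}
K.~Kim and F.~Merle. On classification of global dynamics for energy-critical
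equivariant harmonic map heat flow and radial nonlinear heat equation.
\emph{Comm. Pure Appl. Math.}, 2025.

\bibitem[Lie96]{Lie96}
G.~M.~Lieberman. \emph{Second Order Parabolic Differential Equations}. World
Scientific, 1996.

\bibitem[Mat82]{Mat82}
H.~Matano. Nonincrease of the lap-number of a solution for a one-dimensional
semilinear parabolic equation. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.},
29:401--441, 1982.

\bibitem[Qin95]{Qin95}
J.~Qing. On singularities of the heat flow for harmonic maps from surfaces into
spheres. \emph{Comm. Anal. Geom.}, 3:297--315, 1995.

\bibitem[Sam25]{Sam25}
D.~Samuelian. On blow-up trees for the harmonic map heat flow from $B^2$ to $S^2$.
arXiv:2507.23583, 2025.

\bibitem[Sam26a]{Sam26a}
D.~Samuelian. Nonexistence of finite-time blow-up for the equivariant harmonic map
heat flow from $B^2$ to $S^2$. arXiv:2606.24555, 2026.

\bibitem[Sam26b]{Sam26b}
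D.~Samuelian. \emph{On blow-up dynamics for the nonlinear wave equation and the
harmonic map heat flow}. PhD thesis, EPFL, 2026. arXiv:2611.06959.

\bibitem[Str85]{Str85}
M.~Struwe. On the evolution of harmonic mappings of Riemannian surfaces.
\emph{Comment. Math. Helv.}, 60:558--581, 1985.

\bibitem[vdH03]{vdH03}
R.~van der Hout. On the nonexistence of finite time bubble trees in symmetric
harmonic map heat flows from the disk to the 2-sphere.
\emph{J. Differential Equations}, 192:188--201, 2003.

\end{thebibliography}

\end{document}
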